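\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools,microtype}
\usepackage[letterpaper,margin=1.08in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Sec}{\operatorname{Sec}}
\numberwithin{equation}{section}

\title{Dual defective varieties of dimension at most twelve}
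\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We classify the smooth complex projective varieties of dimension at most
twelve whose projective dual is not a hypersurface. Up to isomorphic
projection, those of Picard number one are $\Gr(2,5)$, $\Gr(2,7)$, their
smooth hyperplane sections, and the smooth linear sections of the spinor
tenfold of codimension at most three. This confirms a conjecture of Ionescu
and Russo in these dimensions. The new cases concern Fano manifolds of
coindex four and five, which lie beyond Mukai's classification.
\end{abstract}

\maketitle

\section*{Introduction}

All varieties in this paper are complex. The duality defect of a smooth
nondegenerate $n$-fold $X\subsetneq\PP^N$ is the number
$k=\operatorname{codim}X^\vee-1$. Beltrametti, Fania and Sommese \cite{BFS}
reduced the classification of varieties with $k>0$ to the case of Picard
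number one. In that case $n-k=2m$ is even and $X$ is a Fano manifold of
index $n+1-m$, that is, of coindex $m$ \cite{Ein}. The known examples are
linear sections of the Grassmannians $\Gr(2,2r+1)$ and of the spinor
tenfold. Ionescu and Russo conjectured that every example is a local
quadratic entry locus variety, as the known ones are \cite{IR}.

Ein \cite{Ein,EinII} treated $n\le6$, and Lanteri and Struppa \cite{LS}
treated $n=7$. In \cite{BFS}, adjunction theory is applied up to dimension
ten. The classifications of Fujita \cite{Fujita} and Mukai \cite{Mukai}
identify $X$ when $m\le3$, but no such classification is available when
$m\ge4$. The results of \cite{IR,IRdef} require the defect to be large
compared with the dimension or the codimension, and Fedorov's recent theorems
\cite{Fedorov} concern small codimension. As far as we know, the cases
\[
 (n,k)=(9,1),\quad(10,2),\quad(11,1),\quad(12,2)
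\]
have remained open. We settle them, with no restriction on the codimension.

\begin{maintheorem}\label{thm:main}
Let $X\subsetneq\PP^N$ be a smooth irreducible nondegenerate variety of
Picard number one with duality defect $k>0$. If $\dim X-k\le10$, then $X$
is, up to isomorphic projection, one of the following:
\begin{enumerate}
\item $\Gr(2,5)\subset\PP^9$ or $\Gr(2,7)\subset\PP^{20}$, with $k=2$;
\item a smooth hyperplane section of one of these, with $k=1$;
\item a smooth linear section of codimension $s$ of the spinor tenfold
      in $\PP^{15}$, where $0\le s\le3$, with $k=4-s$.
\end{enumerate}
\end{maintheorem}

Since $n-k$ is even, the hypothesis holds whenever $n\le12$. For
arbitrary Picard number we obtain the following statement.

\begin{maincorollary}\label{cor:main}
Let $X\subsetneq\PP^N$ be a smooth irreducible nondegenerate variety of
dimension at most twelve with duality defect $k>0$. Then either $X$ is a
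scroll over a smooth variety of dimension $(\dim X-k)/2$, or there is a
Mori contraction $X\to Y$, possibly onto a point, whose general fibre is
a variety of Theorem~\ref{thm:main} with duality defect $k+\dim Y$.
\end{maincorollary}

As in \cite{IR}, we study the variety $C$ of lines through a general point
of $X$. For $k=1$ this is a smooth $m$-fold in $\PP^{2m}$. It lies on the
quadrics of the second fundamental form, and these quadrics are singular at
points of $C$. From this we compute two Chern numbers of its normal bundle
and show that $\deg C$ is odd. Both results hold in every dimension. For
$m=4,5$ we then prove that $C$ lies on many quadrics. Here we adapt an idea
of Fedorov \cite{Fedorov}, who derived divisibility by $\deg X$ from the
theorems of Biran and Jerby \cite{BJ}; we derive divisibility by $\deg C$.
Castelnuovo's lemma and a study of secant lines, in the manner of Zak
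\cite{Zak}, then show that $C$ is a special variety in the sense of
adjunction theory. The Chern numbers leave only a rational normal scroll.

We do not obtain the classification in all dimensions.
Remark~\ref{rem:limit} shows that dimension thirteen already requires more
than the projective geometry of $C$ and its quadrics.

Section~\ref{sec:lines} establishes the properties of $C$.
Section~\ref{sec:class} treats dimensions nine and eleven and deduces
Theorem~\ref{thm:main} and Corollary~\ref{cor:main}.

\subsection*{Notation and conventions}

Until the proof of Corollary~\ref{cor:main}, $X\subsetneq\PP^N$ is a smooth
irreducible nondegenerate $n$-fold of codimension $c$, Picard number one and
duality defect $k>0$. We put $m=(n-k)/2$, $H=c_1(\OO_X(1))$ and
$E=N_{X/\PP^N}(-1)$. The secant defect of $X$ is
$\delta=2n+1-\dim\Sec X$. Projective bundles parametrize lines.

Fix a general point of $X$, and let $T$ be the tangent space there. Let
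$C\subset\PP(T)$ be the variety of lines on $X$ through this point. We write
$h$ for its hyperplane class, $d$ for its degree and $\cN$ for its normal
bundle. Let $\cQ\subset\Sym^2T^*$ be the space of quadrics of the second
fundamental form. Its base locus is denoted by $\cB$, and the rational map
that it defines on $\PP(T)$ by $\psi$. We use the following known facts.
\begin{itemize}
\item $\operatorname{Pic}X=\ZZ H$ and $-K_X=(m+k+1)H$. A general hyperplane
section has duality defect $k-1$ \cite{Ein,EinII}.
\item $C$ is smooth, irreducible and nondegenerate of codimension $m$
(\cite{Hwang}; see also \cite{IR}).
\item $C\subset\cB$. By reflexivity, a general $q\in\cQ$ has rank $2m$, and
its vertex $\PP^{k-1}$ consists of the lines in the contact locus of the
corresponding hyperplane. Thus the vertex lies in $C$.
\end{itemize}

\section{Lines through a general point}\label{sec:lines}

\subsection{Singular quadrics and Chern numbers}

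\begin{lemma}\label{lem:odd}
We have $c_m(\cN^*(2))h^{k-1}=1$. The degree $d$ is odd.
\end{lemma}

\begin{proof}
A quadric $q\in\cQ$ defines the section $v\mapsto q(v,\cdot)$ of the
subbundle $\cN^*(2)\subset T^*\otimes\OO_C(1)$. Its zero scheme is the
intersection of $C$ with the vertex of $q$. For general $q$ this is a
reduced $\PP^{k-1}$, of codimension $m$ in $C$, which gives the first
assertion. The self-intersection formula gives $c_m(\cN)h^{k-1}=d^2$, and
the classes $c_m(\cN)$ and $c_m(\cN^*(2))$ are congruent modulo two.
\end{proof}

\begin{proposition}\label{prop:pencil}
Suppose that $k=1$. Every member of a general pencil in $\cQ$ has rank $2m$,
and the kernels form a subbundle $\OO(-m)\subset T\otimes\OO_{\PP^1}$.
\end{proposition}

\begin{proof}
Let $P=\PP(E^*)$ be the conormal variety, and let $A$ and $B$ be the
pullbacks of the hyperplane classes of $X$ and $X^\vee$. They generate
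$\operatorname{Pic}P$. Since $c_1(E)=mH$, we have $K_P=-2A-cB$. Let
$\varphi:P\to Z$ be the Stein factorization of $P\to X^\vee$. Its general
fibre is a line. A prime divisor that does not dominate $Z$ therefore has
class proportional to $B$, and so it is the pullback of a divisor on $Z$.

Let $Z^\circ$ be the set of smooth points of $Z$ with one-dimensional fibre.
By the last remark, the complement of $P^\circ=\varphi^{-1}(Z^\circ)$ has
codimension at least two. Over $Z^\circ$ the morphism $\varphi$ is flat, and
its fibres are Cohen--Macaulay curves of degree one in $X$. Hence it is a
$\PP^1$-bundle there. Write its relative tangent bundle as $2A-eB$.

Take a general line in the fibre of $P$ over our general point. It lies in
$P^\circ$, and the relative tangent bundle restricts on it to a subbundle
$\OO(-e)\subset T\otimes\OO$. In particular $e\ge0$. This subbundle is the
kernel of the general member of the corresponding pencil, so it lies in the
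kernel of every member. The discriminant of the induced form on the quotient
bundle is a nonzero section of $\OO(2m-2e)$. It remains to show that
$e\ge m$.

The formula for $K_P$ gives $\omega_Z\simeq\OO_Z(-c-e)$ on $Z^\circ$, hence
on $Z$. Thus $H^{N-2}(Z,\OO_Z(-c-e))\ne0$. As $-K_P$ is $\varphi$-ample, the
higher direct images of $\OO_P$ vanish. Serre duality on $P$ now gives
\[
 H^1(X,\Sym^eE\otimes\OO_X(-2))=H^1(P,\OO_P(-2A+eB))\ne0.
\]
The kernel $J$ of $\OO_X^{N+1}\to E$ is an extension of $T_X(-1)$ by
$\OO_X(-1)$. The Koszul complex resolves $\Sym^eE$ by sums of copies of
$\bigwedge^jJ$ with $0\le j\le e$. Hence
$H^{j+1}(X,(\bigwedge^jJ)(-2))\ne0$ for some $j\le e$. The bundle
$(\bigwedge^jJ)(-2)$ is an extension of $\Omega_X^{n-j}(m-j)$ by
$\Omega_X^{n-j+1}(m-j)$. By the Akizuki--Nakano theorem, $H^{j+1}$ of both
bundles vanishes when $j<m$. Therefore $e\ge m$.
\end{proof}

\begin{corollary}\label{cor:chern}
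If $k=1$, then
\begin{equation}\label{eq:chern}
 c_m(\cN)=d^2,\qquad c_m(\cN(-2))=(-1)^m,\qquad
 c_{m-1}(\cN(-2))h=(-1)^{m-1}m.
\end{equation}
\end{corollary}

\begin{proof}
The first two equalities were obtained in Lemma~\ref{lem:odd}. A general
pencil defines a section of $\cN^*(2)\boxtimes\OO(1)$ on $C\times\PP^1$. By
Proposition~\ref{prop:pencil}, its zero scheme is the graph of a map
$\PP^1\to C$ of $h$-degree $m$. Intersecting its class with $h$ gives
$c_{m-1}(\cN^*(2))h=m$.
\end{proof}

\subsection{The secant defect and the number of quadrics}

We recall two results of Biran and Jerby \cite[Theorem~A and
Corollary~B]{BJ}, in the form used in \cite{Fedorov}. First, the sums
$\sum_{t\in\ZZ}b_{j+t(n+k+2)}(X)$ depend only on the parity of $j$. Second,
the hyperplane class of a smooth hyperplane section of $X$ is invertible in
its integral quantum cohomology modulo torsion. The quantum parameter is
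inverted and has degree $n+k$.

\begin{proposition}\label{prop:secant}
If $k=1$ and $m\in\{4,5\}$, then $\delta\le4$.
\end{proposition}

\begin{proof}
Suppose that $\delta\ge5$. Then $X$ embeds in $\PP^{2n-4}$ by a linear map,
and the Barth--Larsen theorem \cite{Larsen} gives $H^4(X,\ZZ)=\ZZ H^2$. By
periodicity and Poincar\'e duality,
\[
 1+b_{2m-2}(X)=1+b_{2m-4}(X)=b_4(X)+b_{2m-6}(X)=2.
\]
Hence $b_{2j}(X)=1$ for $j<m$. For such $j$, the ordinary and quantum $j$th
powers of $H$ on a hyperplane section agree for degree reasons. A unit is not
divisible by an integer greater than one. Thus $H^j$ generates
$H^{2j}(X,\ZZ)$ modulo torsion for $j<m$.

Put $R=\ZZ[1/2]$ and $\eta=[\OO_X(1)]-1\in K(X)$. Choose integers $a_1,a_2$
such that $\xi=[T_X]-n-a_1\eta-a_2\eta^2$ has $c_1(\xi)=c_2(\xi)=0$ in
integral cohomology. Then $\operatorname{ch}_3(\xi)=c_3(\xi)/2$ and
$\operatorname{ch}_4(\xi)=-c_4(\xi)/6$. The formula
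\[
 \mathcal P^1c_2=c_1^2c_2-2c_2^2-c_1c_3+4c_4
\]
for the Steenrod power modulo three shows that $c_4(\xi)$ is divisible by
three. So $\operatorname{ch}_j(\xi)\in RH^j$ for $j<m$. Subtracting
$R$-multiples of $\eta^3$ and $\eta^4$, we find that
$\operatorname{ch}(T_X)$ agrees in degrees less than $m$ with the Chern
character of an $R$-linear combination of the bundles $\OO_X(t)$.

Let $\pi:\PP(\OO_C\oplus\OO_C(-1))\to C$ be the universal line, let $\mathrm{ev}$
be its map to $X$, and let $\Theta$ be the section contracted by $\mathrm{ev}$.
Define $\Phi:K(X)\to K(C)$ by
$\Phi(\zeta)=\pi_!(\mathrm{ev}^*\zeta\otimes\OO(-\Theta))$. Since the lines
parametrized by $C$ are free,
\[
 \Phi(T_X)=[T_C]+\pi_!(T_\pi(-\Theta)).
\]
The last term and the classes $\Phi(\OO_X(t))$ are integral combinations of
the bundles $\OO_C(s)$. By Grothendieck--Riemann--Roch,
$\operatorname{ch}(T_C)$ agrees in degrees at most $m-2$ with the Chern
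character of an $R$-linear combination of these bundles. Consequently
$c_j(T_C)$ and $c_j(\cN(-2))$ lie in $Rh^j$ for $j\le m-2$.

By \eqref{eq:chern},
\[
 d^2=\sum_{j=0}^{m-2}c_j(\cN(-2))(2h)^{m-j}+(-1)^{m-1}(2m-1).
\]
As $d$ is odd, it divides $2m-1$. Since $d\ge m+1$, we get $d=2m-1$. By
Castelnuovo's bound, the sectional genus $g$ of $C$ is at most $m-2$. On the
other hand, $2g-2=(K_C+(m-1)h)h^{m-1}\in Rd$. Hence $g=1$ and
$K_C\equiv-(m-1)h$. Thus $C$ is a del Pezzo manifold of degree at least
seven. But del Pezzo manifolds of dimension at least four have degree at most
six \cite[(8.11)]{Fujita}.
\end{proof}

\begin{corollary}\label{cor:component}
Suppose that $k=1$ and $m\in\{4,5\}$. Then $\dim\cQ\ge2m-2$, the general
fibre of $\psi$ has dimension at most three, and $C$ is an irreducible
component of $\cB$.
\end{corollary}

\begin{proof}
For general $w\in T$, let $\rho$ be the rank of the map $\cQ\to T^*$,
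$q\mapsto q(w,\cdot)$. The tangent variety of $X$ has dimension $n+\rho$
\cite[\S5]{GH}. By \cite{FH}, it either has dimension $2n$ or equals
$\Sec X$. Proposition~\ref{prop:secant} gives $\rho\ge n-3=2m-2$. The general
fibre of $\psi$ has dimension $n-\rho$, so the first two assertions follow.

Suppose that $C\subsetneq W\subset\cB$, with $W$ irreducible of codimension
$\mu<m$. A general $\PP^\mu$ meets $W$ in points in linearly general
position, and $\cQ$ restricts injectively to this $\PP^\mu$. Hence
\cite[Ch.~3]{Harris}
\[
 2m-2\le\binom{\mu+2}{2}-\min(\deg W,2\mu+1),\qquad \deg W\ge\mu+1.
\]

If $m=4$, then $\mu=3$ and $\deg W=4$. A variety of minimal degree four and
dimension five is a cone. Every quadric containing $W$ is singular along its
vertex, contrary to Proposition~\ref{prop:pencil}.

If $m=5$, then $\mu=4$ and $5\le\deg W\le7$. By
Proposition~\ref{prop:pencil}, the base locus of a general pencil in $\cQ$ is
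singular only along a curve. Its intersection with a general $\PP^8$ is a
smooth sixfold of degree four, in which $W\cap\PP^8$ has codimension two. By
the Lefschetz theorem, $\deg W$ is divisible by four, a contradiction.
\end{proof}

We will use the last assertion in the following form: an irreducible
subvariety of $\cB$ through a general point of $C$ is contained in $C$.

\section{The classification}\label{sec:class}

In the first three subsections $k=1$ and $m\in\{4,5\}$. Thus
$C\subset\PP^{2m}$ is a smooth nondegenerate $m$-fold of odd degree.

\subsection{Adjunction}\label{subsec:adj}

A del Pezzo $m$-fold spanning $\PP^{2m}$ has $m+2\le d\le6$, so $C$ is not a
del Pezzo manifold. By adjunction theory (\cite[\S\S7.2--7.3]{BS},
\cite[(11.7)--(11.8)]{Fujita}), one of the following holds.
\begin{enumerate}
\item[(i)] $C$ is a scroll over a smooth curve $Y$.
\item[(ii)] $C$ is a quadric fibration over a smooth curve $Y$.
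\item[(iii)] $C$ is a scroll over a smooth surface $Y$.
\item[(iv)] $C$ is the blow-up of a smooth variety $C'$ at $r\ge0$ points,
and $h=h'-\sum E_i$, where $h'$ is ample on $C'$ and the $E_i$ are the
exceptional divisors. Either $K_{C'}+(m-2)h'$ is nef, or
$(C',h')=(\PP^4,\OO(2))$.
\end{enumerate}

In cases (i)--(iii), let $\cE$ be the direct image of $\OO_C(1)$ on $Y$. If
$Y$ is a curve, let $g$ be its genus, $e=\deg\cE$, and $f$ the class of a
fibre. We have $e\ge0$, because $\cE$ is generically globally generated. In
case (ii), $C$ is a divisor of class $2h+\beta f$ in $\PP(\cE^*)$, where
$\beta=d-2e$. In case (iii), put $D=c_1(\cE)$, $K=K_Y$ and
$\sigma=K^2-c_2(Y)$; then $d=D^2-c_2(\cE)$. The Euler sequences give
\[
 [\cN]=(2m+1)[\OO(1)]-[\cE^*(1)]-[T_Y]
\]
in $K(C)$, with the additional summand $[\OO(2h+\beta f)]$ in case (ii).
Expanding the total Chern classes for $m=4$, we find
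\begin{equation}\label{eq:four}
\begin{aligned}
 &\text{(i)}&& c_4(\cN(-2))=d+4g-4;\\
 &\text{(ii)}&& c_4(\cN(-2))=d+2e+16g-16,\qquad c_4(\cN)=17d-2e+64g-64;\\
 &\text{(iii)}&& c_4(\cN)=21d+10D^2+30KD+15\sigma.
\end{aligned}
\end{equation}
For $m=5$ we find
\begin{equation}\label{eq:five}
\begin{aligned}
 &\text{(i)}&& c_5(\cN(-2))=d+6g-6;\\
 &\text{(ii)}&& c_5(\cN(-2))=3d-2e+20g-20,\\
 &&& c_4(\cN(-2))h=-3d+8e+8g-8;\\
 &\text{(iii)}&& c_5(\cN)=31d+15D^2+55KD+35\sigma,\\
 &&& c_5(\cN(-1))=10d+5D^2+25KD+20\sigma,\\
 &&& c_5(\cN(-2))=5d+3D^2+15KD+13\sigma,\\
 &&& c_4(\cN(-2))h=5d+6KD+5\sigma.
\end{aligned}
\end{equation}

\subsection{The case of dimension nine}

\begin{proposition}\label{prop:nine}
If $k=1$ and $m=4$, then $d=5$.
\end{proposition}

\begin{proof}
A general $\PP^4$ meets $C$ in $d$ points in linearly general position. By
Corollary~\ref{cor:component}, they impose at most nine conditions on
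quadrics and are isolated in $\cB\cap\PP^4$. If $d\ge11$, Castelnuovo's lemma
\cite[Ch.~3]{Harris} places them on a rational normal quartic. This curve
would lie in $\cB$. Hence $d\in\{5,7,9\}$. Suppose that $d\ne5$.

The sectional genus is at most $d-5$, so $(K_C+2h)h^3\le d-12<0$. In case
(iv) we have $K_C+2h=K_{C'}+2h'+\sum E_i$, and therefore
$(C',h')=(\PP^4,\OO(2))$. Since $h$ is ample, $r\le1$ and $d\ge15$, which is
impossible.

Now compare \eqref{eq:chern} with \eqref{eq:four}. Case (i) gives $d+4g=5$,
and case (iii) gives $d^2\equiv d\pmod5$. Both fail for $d=7,9$. In case (ii)
the first equation gives $g=0$ and $2e=17-d$, and the second becomes
$(d-9)^2=0$. Thus $e=4$ and $\beta=1$. The class $2h-[C]=-f$ on $\PP(\cE^*)$
is not effective. So every quadric containing $C$ contains the $\PP^4$
spanned by a general fibre, contrary to Corollary~\ref{cor:component}.
\end{proof}

\subsection{The case of dimension eleven}

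In this subsection $m=5$. Put $M=K_C+3h$ and $\tau=c_5(\cN(-1))$. The bundle
$\cN(-1)$ is generated by $T$. Hence $\tau$ is the number of points of $C$
whose embedded tangent space contains a general point of $\PP^{10}$.

\begin{lemma}\label{lem:entry}
We have $0\le\tau\le4$, and one of the following holds for general
$x,y\in C$.
\begin{enumerate}
\item[(a)] There is a conic $\Sigma\subset C$ through $x$ and $y$ with
$M\cdot\Sigma\le0$. Each of its components contains $x$ or $y$.
\item[(b)] We have $\tau=4$, and $x,y$ lie on a surface $\Xi\subset C$ with
$M\cdot h\cdot\Xi=2$. It is a normal complete intersection of two quadrics in
a $\PP^4$, and $\Xi=\cB\cap\PP^4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Delta$ be the exceptional divisor of the blow-up of $C\times C$ along
the diagonal, and let $h_1,h_2$ be the two hyperplane classes. The secant and
tangent lines form a $\PP^1$-bundle $\PP(\mathcal S)$ over this blow-up, with
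$c_1(\mathcal S^*)=h_1+h_2-\Delta$. Let $(x,y,p)$ be a general point of
$\PP(\mathcal S)$. Since $C$ is a component of $\cB$, we have $p\notin\cB$.
On a secant or tangent line through $p$, all quadrics of $\cQ$ vanish on the
same scheme of length two. Hence $\psi$ is constant on such a line.

We make one observation. Suppose that $\psi$ is constant on a linear space
$\Lambda$ containing $x$ and $y$. Then $\cB\cap\Lambda$ is a quadric meeting
the line $\overline{xy}$ exactly in $x$ and $y$. Each of its components
contains $x$ or $y$, so this quadric lies in $C$.

\smallskip
\emph{Case 1: $\Sec C\ne\PP^{10}$.} Then $\tau=0$, and $\dim\Sec C=9$ by
Zak's theorem on linear normality \cite[Ch.~II]{Zak}. The tangent hyperplane
to $\Sec C$ at $p$ is tangent to $\Sec C$ along a linear space $\Pi$. Let
$\gamma$ be the dimension of the locus along which it is tangent to $C$.
Projection from a general point of the hyperplane embeds $C$ in $\PP^9$, so
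the theorem on tangencies \cite[Ch.~I]{Zak} gives $\gamma\le3$. The general
fibre of $\PP(\mathcal S)\to\Sec C$ is a surface. Terracini's lemma therefore
gives $\dim\Pi+2\le2\gamma+1$, that is, $\dim\Pi\le5$. It also shows that
$\Pi$ contains an irreducible three-dimensional cone $V\supset\overline{xy}$
of secant lines through $p$.

We claim that $\psi$ is constant on a plane containing $\overline{xy}$. We
may assume that $\psi|_\Pi$ is not constant. Then the embedded tangent space
$\Lambda$ at $p$ to the fibre of $\psi|_\Pi$ has dimension at most four and
contains $V$. We may also assume that $\psi|_\Lambda$ is not constant. Then
some quadric contains $V$ but not $\Lambda$. So $V$ is a $\PP^3$ or a quadric
cone in $\PP^4$ with vertex at $p$. In either case $\overline{xy}$ lies in a
plane of $V$, proving the claim.

By the observation, $x$ and $y$ lie on a conic $\Sigma\subset C$. If it is
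irreducible, it is very free and $-K_C\cdot\Sigma\ge6$. Otherwise it consists
of two free lines. Pairs of meeting free lines with a marked point on each
depend on $-K_C\cdot\Sigma+3$ parameters, so $-K_C\cdot\Sigma\ge7$. Thus (a)
holds.

\smallskip
\emph{Case 2: $\Sec C=\PP^{10}$.} The fibre of $\PP(\mathcal S)$ over $p$ is
a smooth curve. The corresponding lines lie in the closure $F$ of the
component through $p$ of the fibre of $\psi$. The variety $F$ is smooth at
$p$, and $2\le\dim F\le3$ by Corollary~\ref{cor:component}. If $\dim F=2$,
then $F$ is a plane. It cannot be a $\PP^3$, since the observation would give
a two-dimensional family of secants through $p$. If $F$ is a nonlinear
threefold, the lines on $F$ through $p$ satisfy a nonzero quadratic equation
from the second fundamental form of $F$. In all cases, the secant lines
through $p$ form a plane curve of degree at most two.

Let $\widetilde\Sigma$ be a component of the fibre over $p$. Since
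$p\notin C$, on $\widetilde\Sigma$ we have
$\mathcal S\simeq\OO\oplus\OO(-h_i)$ for $i=1,2$. Hence $h_1$, $h_2$ and
$\Delta$ have the same positive degree $\varepsilon$ on $\widetilde\Sigma$.
The divisor $\Delta$ is the fixed locus of the involution exchanging the two
factors. So this involution preserves $\widetilde\Sigma$ and has
$\varepsilon$ fixed points on it. The quotient is a line or a smooth conic.
Fix $q\in\cQ$ with $q(p)\ne0$. Both projections map $\widetilde\Sigma$
birationally onto the curve $\Sigma$ cut by $q$ on the corresponding plane or
quadric cone. Thus $\varepsilon=2$ or $\varepsilon=4$, respectively. The sum
of the numbers $\varepsilon$ over all components is $\tau$, so $\tau\le4$.

The Hurwitz formula and adjunction on $\PP(\mathcal S)$ give
\[
 \varepsilon-4=\deg K_{\widetilde\Sigma}
 =2K_C\cdot\Sigma+(4\Delta+h_1+h_2-\Delta)\cdot\widetilde\Sigma
 =2K_C\cdot\Sigma+5\varepsilon.
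\]
Hence $M\cdot\Sigma=\varepsilon-2$. Take the component through $(x,y,p)$. If
$\varepsilon=2$, then (a) holds.

If $\varepsilon=4$, then $\tau=4$, and the lines on $F$ through a general
point form a smooth conic. By Segre's theorem \cite{Rogora}, a threefold
covered by a three-dimensional family of lines is a quadric or is swept out
by planes. So $F$ is a smooth quadric in a $\PP^4$. As $\psi$ is constant on
$F$ but not on this $\PP^4$, the locus $\cB\cap\PP^4$ is the surface
$\Xi=F\cap\{q=0\}$. Its section by the tangent hyperplane to $F$ at $p$ is
$\Sigma$. This curve has arithmetic and geometric genus one, so it is smooth.
Hence $\Xi$ is normal and irreducible. It contains $x$, so it lies in $C$,
and (b) holds.
\end{proof}

\begin{lemma}\label{lem:surface}
Let $S\subset\PP^7$ be a general surface section of $C$. Then $K_S=M|_S$ and
\begin{equation}\label{eq:surface}
 (d-10)^2=93+4\tau+12K_Sh+8K_S^2-48\chi(\OO_S).
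\end{equation}
\end{lemma}

\begin{proof}
Put $u_j=c_j(\cN(-2))h^{5-j}$. Then $d^2=\sum2^{5-j}u_j$ and
$\tau=\sum u_j$, so
\[
 d^2-4\tau=28d+12u_1+4u_2-2u_4-3u_5.
\]
By \eqref{eq:chern}, $u_4=5$ and $u_5=-1$. The normal sequence of $S$ gives
$u_1=K_Sh-2d$ and $u_2=4d+K_S^2-c_2(S)$. Noether's formula now yields
\eqref{eq:surface}.
\end{proof}

\begin{proposition}\label{prop:eleven}
The case $k=1$, $m=5$ does not occur.
\end{proposition}

\begin{proof}
First compare \eqref{eq:chern} with \eqref{eq:five}. Case (i) gives $d+6g=5$,
although $d\ge6$. In case (ii) the sum of the two equations gives
$3e+14g=16$, which has no solution in nonnegative integers. In case (iii),
$\tau$ is divisible by five, so $\tau=0$. The last three equations then give
$\sigma=d-1$ and $3KD=-5(d-1)$, and the first becomes
\[
 d^2=d-20KD-25\sigma=d+\tfrac{25}{3}(d-1).
\]
This is impossible for an integer $d>1$.

Thus case (iv) holds, and $M=M'+\sum E_i$ with $M'=K_{C'}+3h'$ nef. By the
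base point free theorem, $M'=\phi^*L$, where $\phi:C'\to Y$ is a morphism
with connected fibres onto a normal variety and $L$ is ample. Put $j=\dim Y$.
Note that $r=0$ whenever $C'$ is covered by curves of $h'$-degree one.
Indeed, one such curve would pass through a blown-up point, and its strict
transform would have nonpositive degree.

Suppose that $j=0$. If $r=0$, then $K_S=0$ and $d$ is even. So $r>0$, and
every rational curve through a general point of $C'$ has anticanonical degree
at least six. By \cite{CMSB}, $(C',h')=(\PP^5,\OO(2))$. Then $r=1$, $d=31$,
and $S$ is a K3 surface blown up at one point. Now \eqref{eq:surface} gives
$\tau=110$, contrary to Lemma~\ref{lem:entry}.

Hence $j>0$. In alternative (a) of Lemma~\ref{lem:entry}, $\phi$ would
contract a connected curve through two general points. So (b) holds. On $\Xi$
the Cartier divisor $M'$ is nef and $0<M'h\le2$. The Hodge index theorem
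gives $4M'^2\le(M'h)^2$. Since $K_\Xi=-h$, the number $M'^2+M'h$ is even.
Therefore $M'h=2$ and $M'^2=0$ on $\Xi$. Thus $\phi(\Xi)$ is a curve, and it
is rational because $H^1(\Xi,\OO_\Xi)=0$. By adjunction, the components of a
general fibre of $\phi|_\Xi$ are smooth conics. Hence $\phi(\Xi)$ has
$L$-degree one.

Since $\Xi$ passes through a general point, $\phi$ is not birational. Its
general fibre $G$ has $-K_G=3h'$ and dimension between two and four. By
Mori's theorem it is covered by curves of degree one, so $r=0$ and $M=\phi^*L$.

If $j=3$, then $G$ is a plane. The plane containing a general conic of $\Xi$
lies in $\cB\cap\PP^4=\Xi$, which is absurd.

If $j=2$, then $G$ is a quadric. Two general points of $Y$ are joined by a
curve of $L$-degree one. So no divisor in $|tL|$ has multiplicity greater
than $t$ at a general point, and $L^2=1$. Then $K_S^2=2$, and
\eqref{eq:surface} gives $(d-10)^2\equiv2\pmod3$, a contradiction.

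It remains to treat $j=1$. Here $(Y,L)=(\PP^1,\OO(1))$, and $G$ is a del
Pezzo fourfold of degree $d_0\le6$. Relative Kodaira vanishing gives
$\chi(\OO_C)=1$ and $\chi(\OO_C(-1))=\chi(\OO_C(-2))=0$, and
$\chi(\OO_C(-3))=-\chi(\OO_C(M))=-2$. Hence $\chi(\OO_S)=3$, and
\eqref{eq:surface} reads
\[
 (d-10)^2=12d_0-35.
\]
If $d_0=3$, then $\cB$ contains the $\PP^5$ spanned by the cubic $G$,
contrary to Corollary~\ref{cor:component}. The only other solution with
$d\ge6$ is $d_0=5$, $d=15$.

In this case $\chi(\OO_C(1))=3+\chi(\OO_S(1))=11$. So $\cE=\phi_*\OO_C(1)$
has rank eight and degree three. By Zak's theorem $G$ is linearly normal, and
hence $\cE$ is generically globally generated. Write
\[
 \cE=\OO^{8-t}\oplus\OO(a_1)\oplus\dots\oplus\OO(a_t),
 \qquad a_i>0,\quad\sum a_i=3.
\]
The embedding of $C$ factors through $\PP(\cE^*)$. The trivial summand
defines a subvariety $\PP^1\times\PP^{7-t}$ of $\PP(\cE^*)$. It is a complete
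intersection of divisors of classes $h-a_iM$, and it maps onto a linear space
$\PP^{7-t}\subset\PP^{10}$ by the second projection. Each fibre of $\phi$
meets it in dimension at least $4-t$. The images of these intersections in
$\PP^{7-t}$ are pairwise disjoint, so the sum of any two of their dimensions
is less than $7-t$. This excludes $t=1$. For $t=2,3$ it shows that
$C\cap(\PP^1\times\PP^{7-t})$ has the expected dimension $5-t$. The degree of
this nonempty intersection is
\[
 h^{5-t}\prod_{i=1}^t(h-a_iM)=15-3\cdot5=0,
\]
which contradicts the ampleness of $h$.
\end{proof}

\subsection{Completion of the classification}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $m\le5$ and $n\ge2m+1$. Suppose that $m\le3$. By
\cite{Fujita,Mukai}, $X$ is, up to isomorphic projection, a complete
intersection, a linear section of $\Gr(2,5)$ or of the spinor tenfold as in
the statement, or a linear section of $\Gr(2,6)$. Complete intersections and
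linear sections of $\Gr(2,6)$ have duality defect zero.

Now let $m\in\{4,5\}$. A general linear section of $X$ of codimension $k-1$
has Picard number one, duality defect one and the same value of $m$. Its
variety of lines through a general point is a general linear section of $C$.
Propositions~\ref{prop:nine} and~\ref{prop:eleven} give $m=4$ and $d=5$.

Thus $C$ is a smooth variety of minimal degree five and dimension $k+3$. By
the del Pezzo--Bertini theorem, either $k=1$ and $C$ is the rational normal
scroll of type $(1,1,1,2)$, or $k=2$ and $C$ is the Segre variety
$\PP^1\times\PP^4$. These are the varieties of minimal rational tangents of
the smooth hyperplane section of $\Gr(2,7)$ and of $\Gr(2,7)$ itself. The
former is an odd-symplectic Grassmannian. A Fano manifold of Picard number
one whose variety of minimal rational tangents at a general point is
projectively equivalent to that of an odd-symplectic Grassmannian, or of a
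Grassmannian, is isomorphic to it, by the theorems of Hwang and Li \cite{HL}
and of Mok \cite{Mok}, respectively. Since $H$ generates
$\operatorname{Pic}X$, this proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
By \cite[Theorem~1.2]{BFS}, there is a Mori contraction $X\to Y$ whose
general fibre $F$ has Picard number one and duality defect $k+\dim Y$. If $F$
is linear, its defect is $\dim F$. Then $\dim Y=(\dim X-k)/2$, and $X$ is a
scroll by \cite[Theorem~1.7]{EinII}. Otherwise, Landman's parity theorem
\cite{Ein} gives
\[
 \dim F-(k+\dim Y)\le\dim X-k\le10,
\]
and Theorem~\ref{thm:main} applies to $F$ in its linear span.
\end{proof}

\begin{remark}\label{rem:limit}
Place two copies of $\Gr(2,5)$ in complementary subspaces of $\PP^{19}$.
Their join has dimension thirteen and is singular only along the two copies.
A general $\PP^{12}$ therefore cuts it in a smooth sixfold of degree $25$.
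Every nonzero Pl\"ucker quadric of $\Gr(2,5)$ has rank six, and its vertex
lies in $\Gr(2,5)$. It follows that the sixfold is cut out by ten quadrics,
a general combination of which has rank twelve and has its vertex on the
sixfold. These are the properties that $C$ would have for $n=13$ and $k=1$,
but the sixfold is not a rational normal scroll. We do not decide whether it
occurs as the variety of lines of a smooth dual defective variety.
\end{remark}

\end{document}
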